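\documentclass[a4paper, 12pt]{article}

\usepackage[margin = 2.4cm]{geometry}
\usepackage{amsmath, amsthm, amssymb, mathtools}
\usepackage[colorlinks = true, linkcolor = blue, citecolor = blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\defeq}{\vcentcolon=}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\e}{\mathrm{e}}
\newcommand{\bG}{\bar{G}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\fast}{\twoheadrightarrow}

\title{Optimality gaps of utility maximizing load balancing policies with general service times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent Consider $n$ heterogeneous infinite-server pools, each earning a concave utility of its occupancy. Goldsztajn, Borst and van Leeuwaarden bounded the mean stationary utility per pool and proved that two policies, JLMU and SLTA, attain the bound as $n \to \infty$ if service times are exponential. We prove this for every service time distribution with a finite mean and every load. For fixed class proportions the gap is $O(n^{-1/2})$, and in general no policy improves this order at integral loads. At all other loads, $n$ times the gap converges to an explicit constant, which is the same for all service time distributions with a density. At these loads we also show that JLMU is exponentially close to the best policy if service times are exponential and marginal utilities are not tied. At integral loads, in contrast, its gap can be almost twice the minimal one.
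\end{abstract}

\section{Introduction}

We study a dispatcher that must place each arriving task in one of $n$ server pools. A task stays for its own service time wherever it is placed, so congestion causes no delay. Congestion does degrade quality, as in video streaming. This is modeled by giving each pool a concave utility function of its occupancy, which depends on the class of the pool.

Goldsztajn, Borst and van Leeuwaarden \cite{GBL} introduced this model and bounded the mean stationary utility per pool from above. They proposed a greedy policy, Join the Largest Marginal Utility (JLMU), and a token-based policy, Self-Learning Threshold Assignment (SLTA). Their main result \cite[Theorem 2]{GBL} is that both policies attain the bound as $n \to \infty$. The bound holds for general service times, but that theorem requires exponential service times and bounded marginal utilities. For SLTA it also excludes \emph{integral} loads, at which the optimal task assignment gives the same occupancy to all the pools of each class; the other loads are called \emph{fractional}. No rate of convergence is given.

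In this paper we remove these restrictions and quantify how far the policies are from the bound. We also compare JLMU with the best policy for a system of the same size.

\subsection{Main contributions}

Theorem \ref{the: general} shows that JLMU and SLTA are asymptotically optimal for every service time distribution with a finite mean and every load. The only condition on the concave utilities is a growth bound, without which every policy has mean utility $-\infty$. For fixed class proportions the gap to the bound is $O(n^{-1/2})$, and this order is sharp at integral loads. The proof uses no fluid limit. It orders the tasks of each pool by age, so that the position of a task is independent of its own service time.

Theorem \ref{the: constant} concerns fractional loads. The gap is $O(1/n)$ unless the service time distribution is singular. If the distribution has a density, then $n$ times the gap has an explicit limit that depends on the distribution only through its mean. No higher moments and no regularity of the density are needed. The main difficulty is that the ages of the tasks in a pool could be correlated with its occupancy. We rule this out by proving that every stationary mean-field limit is reversible.

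Theorem \ref{the: optimal} concerns exponential service times, for which \cite{GBL} showed that JLMU need not be optimal at finite $n$. We prove that it loses only $O(\e^{-an})$ against the best policy at fractional loads, provided that marginal utilities are not tied. At integral loads its gap is asymptotically at most twice the minimal gap, and the factor two is best possible.

One case remains incomplete. For singular distributions, such as deterministic service times, we obtain only $O(n^{-1/2})$ at fractional loads, and we do not know whether $O(1/n)$ holds.

\subsection{Related work}

Apart from \cite{GBL}, the closest results concern identical pools. There JLMU is Join the Shortest Queue (JSQ), which is optimal for exponential service times \cite{MS, STC}. Fluid and diffusion limits of JSQ were derived in \cite{MBLW}, again for exponential service times, and the distinction between integral and fractional loads already appears in those transient diffusion limits. The homogeneous version of SLTA is studied in \cite{GBLMW, GBL2}. The second of these papers also proves fluid-scale transient results for Coxian service times, with a simpler learning scheme that observes the total number of tasks.

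Load balancing with general service times has mostly been analyzed in other models. Examples are Join the Idle Queue at loads below one half \cite{FS}, and power-of-$d$ routing in loss systems, where the mean-field fixed point is insensitive \cite{VMM}. The link between insensitivity and time reversal is classical \cite{Kelly, Zachary}. Our reversibility proof adapts the idea that stationarity forces the entropy production to vanish, which goes back to Holley \cite{Holley}. Relative entropy was applied to age-structured queueing equations in \cite{AKKR}.

Exponentially small gaps were obtained for index policies in restless bandits in \cite{GGY}, where the mean-field upper bound is itself attained up to an exponentially small error. In our model that bound is typically missed by order $1/n$, so we work with the value function of JLMU instead. We estimate it by tracking one additional task, like a second-class particle in an exclusion process \cite{Liggett}.

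\subsection{Outline of the paper}

Section \ref{sec: formulation} describes the model, and Section \ref{sec: policies} recalls the policies and states the three theorems. These are proved in Sections \ref{sec: general}, \ref{sec: fractional} and \ref{sec: optimal}, respectively. Appendix \ref{app} contains three auxiliary proofs.

\section{Problem formulation}
\label{sec: formulation}

In this section we recall the model of \cite{GBL}. The notation is set up in Section \ref{sub: notation}, and in Section \ref{sub: bound} we express the gap to the upper bound in terms of misplaced tasks.

\subsection{Basic notation}
\label{sub: notation}

The $n$ pools form $m \geq 1$ non-empty classes. Class $i$ has $n\alpha_n(i)$ pools and a concave utility function $u_i : \mathbb{N} \to \mathbb{R}$, and $\alpha_n(i) \to \alpha(i) > 0$. Arrivals are Poisson with rate $n\lambda$. Service times are positive and independent, with distribution function $G$ and mean $1/\mu < \infty$. We let $\bG \defeq 1 - G$ on $[0, \infty)$ and $\bG \defeq 0$ elsewhere, and we write
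\[
\rho \defeq \frac{\lambda}{\mu} \quad \text{and} \quad G_e(T) \defeq \mu \int_0^T \bG(x)dx.
\]
Constants may depend on these data but not on $n$, which is often omitted from the notation.

The number of pools of class $i$ with at least $j$ tasks is $nq_n(i, j)$, and the overall utility is
\[
u(q_n) \defeq \sum_{i = 1}^m \sum_{j \geq 0} u_i(j)\left[q_n(i, j) - q_n(i, j + 1)\right].
\]
A policy is \emph{admissible} if it has a stationary regime and uses only past arrivals, departures and decisions, and independent randomization. Systems are stationary unless an initial state is specified. Under any policy the tasks form an $M/G/\infty$ queue. Thus their number $N$ is Poisson with mean $n\rho$, their ages form a Poisson process of intensity $n\lambda\bG$, and departures form a Poisson process of rate $n\lambda$. We use Campbell's formula and the fact that Poisson arrivals see time averages; see \cite{BB}.

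Each pool of class $i$ has \emph{slots} with coordinates $(i, 1), (i, 2), \dots$, and slot $(i, j)$ has marginal utility $u_i(j) - u_i(j - 1)$. List the coordinates as $(i_1, j_1), (i_2, j_2), \dots$ in non-increasing order of marginal utility, breaking ties in dictionary order. Slots with coordinates $(i_k, j_k)$ have \emph{rank} $k$ and marginal utility $\delta_k$. Coordinates that the list never reaches have infinite rank. Let
\[
\gamma_k \defeq \delta_k - \delta_{k + 1} \geq 0, \quad c_k \defeq n\sum_{l \leq k} \alpha_n(i_l) \quad \text{and} \quad \theta_k \defeq \sum_{l \leq k} \alpha(i_l).
\]
Define $r \geq 1$ by $\theta_{r - 1} \leq \rho < \theta_r$. The load is \emph{integral} if $\rho = \theta_{r - 1}$ and \emph{fractional} otherwise.

We let the $j$th oldest task of a pool occupy its $j$th slot. So a new task is sent to the first empty slot of some pool, and it moves down one slot whenever an older task leaves that pool. By concavity, the rank of the slot occupied by a task never increases.

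\subsection{Performance upper bound}
\label{sub: bound}

Let $H_k$ be the number of empty slots of rank at most $k$, and let $F_k$ be the number of occupied slots of rank larger than $k$. Then
\begin{equation}
\label{eq: balance}
F_k - H_k = N - c_k.
\end{equation}
The optimal task assignment $q_n^*$ of \cite{GBL} fills the ranks in order with a total mass $\rho$:
\[
nq_n^*(i_k, j_k) = (n\rho - c_{k - 1})^+ - (n\rho - c_k)^+.
\]
The upper bound of \cite{GBL} is $u(q_n^*)$, and we call $R_n \defeq n\left(u(q_n^*) - E[u(q_n)]\right)$ the \emph{regret} of a policy. The gap discussed in the introduction is $R_n / n$.

Since $\delta_l = \delta_1 - \sum_{k < l}\gamma_k$, we have $nu(q_n) \leq n\sum_i \alpha_n(i)u_i(0) + \delta_1 N - \sum_k \gamma_k F_k$, with equality if slots of infinite rank are unused. The same computation for $q_n^*$ and \eqref{eq: balance} give
\begin{equation}
\label{eq: regret}
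R_n \geq \sum_{k \geq 1} \gamma_k\Gamma_k, \quad \text{where} \quad \Gamma_k \defeq E[F_k] - (n\rho - c_k)^+ = \min\left\{E[F_k], E[H_k]\right\}.
\end{equation}
Equality holds for JLMU and SLTA, which only use finite ranks. Our growth condition is that there exists a constant $C$ such that
\begin{equation}
\label{eq: growth}
|\delta_k| \leq (k + 1)^{Ck} \quad \text{for all} \quad k \geq 1.
\end{equation}

\section{Load balancing policies}
\label{sec: policies}

In Sections \ref{sub: jlmu} and \ref{sub: slta} we restate the policies of \cite{GBL} in terms of ranks. Their stationary regimes are specified in Section \ref{sub: models}, and our results are stated in Section \ref{sub: results}.

\subsection{Join the Largest Marginal Utility (JLMU)}
\label{sub: jlmu}

JLMU sends each task to an empty slot of the smallest possible rank, chosen uniformly at random. Such a slot is always the first empty slot of its pool.

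\subsection{Self-Learning Threshold Assignment (SLTA)}
\label{sub: slta}

SLTA maintains an index $s \geq 1$, which estimates $r$. A pool is \emph{green} if it has an empty slot of rank smaller than $s$. A task is sent to a uniformly chosen member of the first non-empty set in the following list: the green pools outside class $i_{s - 1}$, the green pools of class $i_{s - 1}$, and the pools whose first empty slot has rank $s$. The index is then updated.
\begin{itemize}
\item It decreases by one if the task found at least $n\beta_n$ green pools, including one of class $i_{s - 1}$.
\item It increases by one if the task took the last empty slot of rank $s$.
\end{itemize}
We assume that $\beta_n \to 0$ and $\sqrt{n}\beta_n \to \infty$, which is weaker than the assumption in \cite{GBL}.

\subsection{Stochastic models}
\label{sub: models}

Under either policy, a task is equally likely to join any of the pools whose first empty slot has the selected coordinates. The stationary regimes are those provided by the following lemma, which is proved in Appendix \ref{app}.

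\begin{lemma}
\label{lem: stationarity}
Start from an empty system, with $s = 1$ in the case of SLTA. For all large $n$, both policies are well defined and return to this state after a time with finite mean. Hence they have stationary regenerative versions.
\end{lemma}

\subsection{Asymptotic optimality}
\label{sub: results}

Let $d_n \defeq 0$ for JLMU and $d_n \defeq (c_{r - 1} - n\rho)^+$ for SLTA. We always have $d_n = o(n)$. Moreover, $d_n$ is eventually zero at fractional loads, and it is bounded if $\alpha_n(i) = \alpha(i) + O(1/n)$.

\begin{theorem}
\label{the: general}
The following statements hold for every $G$ with a finite mean and every $\rho > 0$.
\begin{enumerate}
\item[(a)] JLMU and SLTA satisfy $nE\norm{q_n - q_n^*}_1 = O(\sqrt{n} + d_n)$. If \eqref{eq: growth} holds, then also
\[
R_n = O\left(\sqrt{n} + d_n\right).
\]
\item[(b)] If the load is fractional, then the index of SLTA satisfies $P(s = r) \to 1$.
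\item[(c)] If \eqref{eq: growth} fails, then every admissible policy has $R_n = \infty$. If $c_{r - 1} = n\rho + o(\sqrt{n})$, then every admissible policy has $R_n \geq (\gamma_{r - 1} + o(1))\sqrt{n\rho / (2\pi)}$.
\end{enumerate}
\end{theorem}

Parts (a) and (b) contain \cite[Theorem 2]{GBL}. For the next result, let $\eta \defeq \rho - \theta_{r - 1}$, and let $\ell_i$ be the number of slots of rank smaller than $r$ in a pool of class $i$. Define
\[
w_i \defeq \begin{cases} \ell_i\alpha(i) & \text{if } i \neq i_r, \\ \ell_i\left[\alpha(i) - \eta\right] & \text{if } i = i_r, \end{cases}
\qquad \text{and} \qquad W_k \defeq \sum_{i \in \mathcal{C}_k} w_i,
\]
where $\mathcal{C}_k$ is the set of classes $i$ such that $\ell_i \geq 1$ and $(i, \ell_i)$ has rank at most $k$. At fractional loads, $W_k \leq \theta_{r - 1} < \rho$.

\begin{theorem}
\label{the: constant}
Suppose that the load is fractional and \eqref{eq: growth} holds.
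\begin{enumerate}
\item[(a)] If $G$ has a non-zero absolutely continuous part, then $R_n = O(1)$ for JLMU and SLTA.
\item[(b)] If $G$ has a density, then
\[
\lim_{n \to \infty} R_n^{\mathrm{JLMU}} = \sum_{k < r} \frac{\gamma_kW_k}{\rho - W_k} \quad \text{and} \quad \lim_{n \to \infty} R_n^{\mathrm{SLTA}} = \sum_{k < r} \frac{\gamma_kW_k}{\rho - W_{\max\{k, r - 2\}}}.
\]
\end{enumerate}
\end{theorem}

The limits coincide if $m \leq 2$, which agrees with the nearly identical performance of the two policies in the two-class simulations of \cite{GBL}. With three or more classes, the limit for SLTA can be strictly larger.

Let $R_n^{\mathrm{opt}}$ be the infimum of the regret over all admissible policies.

\begin{theorem}
\label{the: optimal}
Suppose that service times are exponential and \eqref{eq: growth} holds.
\begin{enumerate}
\item[(a)] If the load is fractional and $\delta_1 > \dots > \delta_{r + 1}$, then there exists $a > 0$ such that
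\[
R_n^{\mathrm{JLMU}} - R_n^{\mathrm{opt}} = O\left(\e^{-an}\right).
\]
\item[(b)] If $c_{r - 1} = n\rho + o(\sqrt{n})$ and $\gamma_{r - 1} > 0$, then $\limsup_n R_n^{\mathrm{JLMU}} / R_n^{\mathrm{opt}} \leq 2$. No smaller constant works for all such systems.
\end{enumerate}
\end{theorem}

Section \ref{sub: suboptimality} shows that (a) can fail if there are ties or if service times are deterministic.

\section{Bounds for general service times}
\label{sec: general}

In this section we prove Theorem \ref{the: general}. The terms of \eqref{eq: regret} with $k < r$ are bounded in Section \ref{sub: overflow} and those with $k \geq r$ in Section \ref{sub: tail}. The proof is completed in Section \ref{sub: proof general}.

\subsection{Overflow bound}
\label{sub: overflow}

An arrival is \emph{$k$-irregular} if it is sent to a slot of rank larger than $k$ while $H_k > 0$. Let $p_k$ be the probability that an arrival is $k$-irregular; it is zero for JLMU.

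\begin{lemma}
\label{lem: overflow}
For every admissible policy, $k \geq 1$ and $T > 0$,
\[
\Gamma_k \leq 1 + \frac{E(N - n\rho)^+ + 4\sqrt{n\lambda T} + n\lambda Tp_k}{G_e(T)}.
\]
\end{lemma}

\begin{proof}
Let $d \defeq \lceil (n\rho - c_k)^+ \rceil$. Call a task \emph{marked} if it occupies a slot of rank larger than $k$, and so do at least $d$ older tasks in the system. There are $(F_k - d)^+$ marked tasks, and $\Gamma_k \leq 1 + E(F_k - d)^+$.

Ranks never increase, so a task is marked during an initial part of its stay. Let $Z \geq 0$ be the time for which an arriving task would remain marked if it never left. This time is determined by the pool that the task joins and by the older tasks. It is therefore independent of the service time of the task. By Campbell's formula, the mean number of marked tasks with age in $dx$ is
\begin{equation}
\label{eq: campbell}
n\lambda P(Z > x)\bG(x)dx.
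\end{equation}
Let $Y$ be the number of marked tasks with age at most $T$ at time zero. Because $P(Z > x)$ is non-increasing, \eqref{eq: campbell} yields $E[Y] \geq G_e(T)E(F_k - d)^+$.

Let $I$ be the number of $k$-irregular arrivals in $[-T, 0]$. If no other task is sent to a rank larger than $k$ in this interval, then $Y \leq I$. Otherwise, let $\tau$ be the arrival time of the last such task. Then $H_k(\tau) = 0$, so $F_k(0) \leq F_k(\tau) + I = N(\tau) - c_k + I$. Since $c_k + d \geq n\rho$, in both cases
\[
Y \leq \sup_{t \in [-T, 0]} \left(N(t) - n\rho\right)^+ + I.
\]
Finally, $E[I] = n\lambda Tp_k$, and $N(t) - N(-T)$ is the difference of two centered Poisson processes of rate $n\lambda$. By Doob's inequality, the maximum modulus of each has mean at most $2\sqrt{n\lambda T}$.
\end{proof}

\subsection{Tail bounds}
\label{sub: tail}

Let $x_k$ be the probability that an arrival is sent to a rank larger than $k$. Ranks never increase, so Campbell's formula gives
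\begin{equation}
\label{eq: little}
E[F_k] \leq n\rho x_k.
\end{equation}
For SLTA let $y_k \defeq P(s > k)$. The dispatching rule implies that $x_k \leq y_k$ and $p_{k - 1} \leq y_k$.

\begin{lemma}
\label{lem: tail}
There exists $a > 0$ such that, for all large $n$ and all $k \geq r$, we have $x_k \leq (k + 1)^{-ank}$ for JLMU and $y_k \leq (k + 1)^{-ank}$ for SLTA.
\end{lemma}

\begin{proof}
Let $z_k \defeq P(N \geq c_k - kn\beta_n - 1)$, with $\beta_n \defeq 0$ for JLMU. Since $\theta_k \geq k\min_i \alpha(i)$, the threshold equals $n\theta_k(1 + o(1))$ uniformly in $k$. We have $\theta_r > \rho$ and the Chernoff bound
\[
P(N \geq nx) \leq \e^{-n\left[x\log(x / \rho) - x + \rho\right]} \quad \text{for} \quad x \geq \rho.
\]
Hence $z_k$ satisfies a bound of the claimed form for $k \geq r$. This settles JLMU, for which $x_k \leq P(N \geq c_k) \leq z_k$.

For SLTA, let $\alpha_0 \defeq \min_i \alpha(i) / 2$ and fix $T$ such that $\rho[1 - G_e(T)] \leq \alpha_0 / 2$. Consider the following events.
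\begin{enumerate}
\item[(i)] $N \geq c_k - kn\beta_n$ at some time in $[-T, 0]$.
\item[(ii)] The index decreases from a value larger than $k$ in $[-T, 0]$, or it would do so if a task arrived at time zero.
\end{enumerate}
Event (i) has probability at most $(1 + n\lambda T)z_k$, since it must occur at time $-T$ or at an arrival. The same bound holds for (ii). Indeed, by stationarity, decrements from values larger than $k$ have the same rate as increments to such values, and the latter occur at arrivals that find $N \geq c_k - 1$.

Suppose that $s(0) > k$ and neither event occurs. Then $s$ is constant on $[-T, 0]$. Also $H_k > kn\beta_n$ on this interval, so there are more than $n\beta_n$ green pools. Since (ii) fails, no pool of class $i_{s - 1}$ is green at time zero or when a task arrives in $[-T, 0]$. Hence this class receives no tasks in $[-T, 0]$, and at time zero all slots of rank $s - 1 \geq k$ hold tasks older than $T$. Let $O_k$ be the number of tasks older than $T$ that were sent to a rank of at least $k$. For large $n$ we conclude that
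\[
y_k \leq 2(1 + n\lambda T)z_k + P(O_k \geq n\alpha_0).
\]

The variable $O_k$ is bounded by a Poisson variable with mean at most $n\alpha_0 / 2$, which proves the claim for $k = r$. For $k > r$ we use $E[O_k] = n\rho[1 - G_e(T)]x_{k - 1}$, so the last probability is at most $x_{k - 1} / 2$. A task is sent to a rank of at least $k$ only if $s > k$ or $H_{k - 1} = 0$, so $x_{k - 1} \leq y_k + z_{k - 1}$. Therefore $y_k \leq 4(1 + n\lambda T)z_k + z_{k - 1}$, and the claim follows after decreasing $a$.
\end{proof}

\subsection{Proof of the asymptotic optimality}
\label{sub: proof general}

An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability $O(\e^{-an})$ for some $a > 0$. We write $\xi_n \fast x$ if $|\xi_n - x| \leq \varepsilon$ w.o.p.\ for every $\varepsilon > 0$.

Let $N_T^* \defeq \sup_{|t| \leq T} |N(t) - n\rho|$. The decomposition of $N$ in the proof of Lemma \ref{lem: overflow} shows that $E[N_T^*] = O(\sqrt{n})$ and $N_T^* / n \fast 0$.

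\begin{lemma}
\label{lem: typical}
Suppose that the load is fractional and that JLMU or SLTA is used. There exists $T_0$ such that the following properties hold w.o.p.\ for each fixed $T \geq T_0$.
\begin{enumerate}
\item[(a)] During $[-T, T]$, we have $F_r = 0$ and no arrival is $(r - 1)$-irregular.
\item[(b)] At least $\eta n / 2$ tasks are sent to rank $r$ during $[-T_0, 0]$.
\item[(c)] $H_{r - 1}(t) \leq 2N_T^*$ for all $t \in [0, T]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from Lemma \ref{lem: tail} and \eqref{eq: little}. Choose $T_0$ with $\rho[1 - G_e(T_0)] < \eta / 4$. Then w.o.p.\ at most $\eta n / 4$ tasks are older than $T_0$, while $F_{r - 1} \geq N - c_{r - 1} \geq 3\eta n / 4$. This gives (b). For (c), let $\tau \geq -T_0$ be the last time up to $t$ at which a task is sent to rank $r$. Then $H_{r - 1}(\tau) = 0$ and $F_{r - 1}(t) \leq F_{r - 1}(\tau)$, so $H_{r - 1}(t) \leq N(\tau) - N(t)$ by \eqref{eq: balance}.
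\end{proof}

\begin{proof}[Proof of Theorem \ref{the: general}]
By Lemma \ref{lem: tail} and \eqref{eq: little}, there exists $a > 0$ such that
\begin{equation}
\label{eq: tail sum}
\sum_{k \geq r} \Gamma_k = O(\e^{-an}) \quad \text{and, under \eqref{eq: growth},} \quad \sum_{k \geq r} \gamma_k\Gamma_k = O(\e^{-an}).
\end{equation}
Lemma \ref{lem: overflow} gives $\Gamma_k = O(\sqrt{n})$ for JLMU and all $k$. For SLTA it gives $\Gamma_{r - 1} = O(\sqrt{n})$, because $p_{r - 1} \leq y_r$, and then $\Gamma_k \leq E[H_{r - 1}] = \Gamma_{r - 1} + d_n$ for $k < r$. The bound for $R_n$ follows from \eqref{eq: regret}. Since $nq_n(i_k, j_k) = F_{k - 1} - F_k$, for large $n$ we also have
\[
nE\norm{q_n - q_n^*}_1 \leq 2\sum_{k \geq 0} E\left|F_k - (n\rho - c_k)^+\right| \leq 2\sum_{k \geq 1} \Gamma_k + 2rE|N - n\rho|.
\]
This proves (a).

For (b), note that $P(s > r) \to 0$ by Lemma \ref{lem: tail}. By Lemma \ref{lem: typical}(b) and stationarity, w.o.p.\ $s \geq r$ at some time in $[0, T_0]$. A decrement from $r$ requires $H_{r - 1} \geq n\beta_n$. The probability that this happens in $[0, T_0]$ vanishes, by Lemma \ref{lem: typical}(c) and $\sqrt{n}\beta_n \to \infty$. Hence $P(s(T_0) < r) \to 0$.

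For (c), every policy has $F_k \geq (N - c_k)^+$. Taking $k = r - 1$, the second claim follows from \eqref{eq: regret} and the central limit theorem. For the first claim, fix $n$ and $l$ with $c_l \geq n\rho$. If $l \leq j < k$, then $\Gamma_j \geq P(N = nk) \geq \e^{-n\rho}(\rho / k)^{nk}$. Thus $R_n \geq (\delta_l - \delta_k)\e^{-n\rho}(\rho / k)^{nk}$, which is unbounded in $k$ if \eqref{eq: growth} fails.
\end{proof}

\section{Limiting behavior at fractional loads}
\label{sec: fractional}

In this section the load is fractional and the policy is JLMU or SLTA. We bound the number of empty slots of rank smaller than $r$ in Section \ref{sub: moment}, compute the rates at which they appear in Section \ref{sub: rates}, and prove Theorem \ref{the: constant} in Section \ref{sub: proof constant}. If $r = 1$, then the theorem follows from \eqref{eq: tail sum}, so assume that $r \geq 2$.

An empty slot of rank smaller than $r$ is called a \emph{hole}, and $H \defeq H_{r - 1}$ counts the holes. A pool of class $i$ is \emph{level} if it has exactly $\ell_i$ tasks. Pools of class $i_r$ are \emph{critical}. We write $\ell \defeq \ell_{i_r}$, and we call a critical pool \emph{full} if it has $\ell + 1$ tasks. A departure from a level pool creates a hole, whereas a departure from a full pool does not. By Lemma \ref{lem: typical} and \eqref{eq: balance}, uniformly on bounded time intervals,
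\begin{equation}
\label{eq: full}
\frac{H}{n} \fast 0 \quad \text{and} \quad \frac{\text{number of full pools}}{n} \fast \eta.
\end{equation}

Let $g$ be the density of the absolutely continuous part of $G$, which we assume is non-zero, and let $h \defeq g / \bG$ on $\{\bG > 0\}$.

\subsection{Moment bound}
\label{sub: moment}

Fix a set of coordinates and let $\calB$ be the set of tasks that are sent to these coordinates on arrival. For a bounded measurable $\psi$, let $n\calB[\psi]$ be the sum of $\psi(\text{age})$ over the tasks of $\calB$ present at time zero. The following lemma is proved in Appendix \ref{app}.

\begin{lemma}
\label{lem: wiener}
If $\calB[1] \to w$ in probability for a constant $w$, then $\calB[\psi] \to \mu w\int \psi\bG$ in probability. The same implication holds for the convergence $\fast$.
\end{lemma}

Let $\Phi(t)$ be the sum of $h(\text{age})$ over the tasks in full pools. Disregard the departures whose service time lies in a fixed null set that carries the singular part of $G$. Given the past arrivals, departures and decisions, the remaining departures from full pools have intensity $\Phi$. For $x > 0$, retain each of them with probability $\min\{1, xn / \Phi\}$, and add extra points at rate $(xn - \Phi)^+$. The resulting point process $\Pi_x$ has constant intensity $xn$, so it is Poisson by Watanabe's theorem \cite{BB}.

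\begin{lemma}
\label{lem: intensity}
There exists $\kappa > 0$ such that $\Phi(0) \geq \kappa n$ w.o.p.
\end{lemma}

\begin{proof}
Choose $\varepsilon_0 > 0$ such that $B \defeq \{x > \varepsilon_0 : h(x) \geq \varepsilon_0\}$ satisfies $\int_B \bG > 0$. Apply Lemma \ref{lem: wiener} to the tasks sent to critical pools, with $w = \ell\alpha(i_r) + \eta$. Since $F_r = 0$ w.o.p., there exists $b > 0$ such that w.o.p.\ at least $2bn$ critical pools hold a task with age in $B$.

Fix $0 < \varepsilon < \min\{\varepsilon_0 / 2, b / (4\lambda)\}$, and let $U_j$ be the number of tasks sent to rank $r$ during $((j - 1)\varepsilon, j\varepsilon]$. We claim that for each $x > 0$ there exist $x', a > 0$ such that
\begin{equation}
\label{eq: step}
\sup_{t \in [0, \varepsilon]} P\left(U_0 \geq xn,\ \Phi(t) < x'n\right) = O(\e^{-an}).
\end{equation}

Fix $t$. Let $\calS$ be the set of critical pools that are level or full at time $-\varepsilon$, such that all their tasks at that time stay beyond $t$ and one of them has age in $B$ at time $t$. A task with age in $B$ at time $t$ arrived before $-\varepsilon$. The number of departures in $[-\varepsilon, \varepsilon]$ is Poisson with mean below $bn / 2$. Together with \eqref{eq: full}, this gives $|\calS| \geq bn$ w.o.p., uniformly in $t$.

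If $bn / 2$ pools of $\calS$ are full at time $-\varepsilon$, then w.o.p.\ they are still full at time $t$, and $\Phi(t) \geq \varepsilon_0bn / 2$. Otherwise, $bn / 2$ pools of $\calS$ are level. Reveal all residual service times at time $-\varepsilon$, which determines $\calS$, and reveal each later service time after the task is dispatched. Consider any of the first $bn / 4$ tasks sent to rank $r$ in $(-\varepsilon, 0]$. With conditional probability at least $b\bG(2\varepsilon) / 4 > 0$, it joins a pool of $\calS$ that has not been chosen before and it stays beyond $t$. Each such success contributes at least $\varepsilon_0$ to $\Phi(t)$. A binomial Chernoff bound proves \eqref{eq: step}.

By \eqref{eq: step}, the probability that $U_0 \geq xn$ and $\Pi_{x'}$ has an extra point in $(0, \varepsilon]$ is exponentially small. So w.o.p., $U_0 \geq xn$ implies that at least $x'\varepsilon n / 2$ tasks leave full pools in $(0, \varepsilon]$, and hence $U_1 \geq x'\varepsilon n / 3$ by \eqref{eq: full}.

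Fix an integer $j_0 > T_0 / \varepsilon$. By Lemma \ref{lem: typical}(b), w.o.p.\ $U_j \geq \eta n / (2j_0)$ for some $-j_0 < j \leq 0$. Applying shifts of the preceding implication at most $j_0$ times, we find $x_0 > 0$ such that $U_0 \geq x_0n$ w.o.p. The lemma now follows from \eqref{eq: step} with $t = 0$.
\end{proof}

\begin{proposition}
\label{prop: moment}
Let $-\tau$ be the start of the excursion of $H$ above zero that contains time zero, with $\tau \defeq 0$ if $H(0) = 0$. Then $E[H^2] = O(1)$ and the random variables $n\tau$ are tight.
\end{proposition}

\begin{proof}
By Lemmas \ref{lem: typical} and \ref{lem: intensity}, the following holds w.o.p.: $\tau \leq T_0$, every arrival in $[-\tau, 0]$ fills a hole, and $\Pi_\kappa$ has no extra points in $[-T_0, 0]$. Let $A(y)$, $D(y)$ and $\Pi(y)$ count the arrivals, the departures and the points of $\Pi_\kappa$ in $[-y / n, 0]$. They are Poisson processes in $y$ with rates $\lambda$, $\lambda$ and $\kappa$. On the above event, $H(0) \leq D(n\tau) - \Pi(n\tau) - A(n\tau)$, and therefore
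\[
H(0) + \tfrac{\kappa}{4}n\tau \leq \sup_{y \geq 0}\left[D(y) - \left(\lambda + \tfrac{\kappa}{4}\right)y\right] + \sup_{y \geq 0}\left[\left(\lambda - \tfrac{\kappa}{4}\right)y - A(y)\right] + \sup_{y \geq 0}\left[\tfrac{3\kappa}{4}y - \Pi(y)\right].
\]
Each supremum has an exponential tail and a law that does not depend on $n$. Outside the event we use $H \leq c_{r - 1} = O(n)$.
\end{proof}

\subsection{Reversibility of the mean-field limit}
\label{sub: rates}

Suppose from now on that $G$ has a density. The goal of this section is the following result.

\begin{proposition}
\label{prop: rates}
Let $\Phi_i$ be the sum of $h(\text{age})$ over the tasks in level pools of class $i$. Then $\Phi_i / n \to \mu w_i$ in mean. The corresponding sum over the pools that have a hole has mean $o(n)$.
\end{proposition}

The delicate case is the critical class with $\ell \geq 1$, so assume for now that $\ell \geq 1$. Given a bounded measurable function $\nu \geq 0$, an \emph{ideal pool} with rate $\nu$ holds $\ell$ or $\ell + 1$ tasks, with independent service times distributed as $G$. It has three kinds of jumps.
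\begin{itemize}
\item \emph{Up:} while the pool is level, a task is added at rate $\nu(t)$.
\item \emph{Renewal:} a task that leaves the level pool is replaced immediately.
\item \emph{Down:} a task that leaves the full pool is not replaced.
\end{itemize}
Its state $X_t$ is the ordered vector of ages, and $\pi_t$ denotes the law of $X_t$.

The \emph{history} of a pool lists, in order of arrival, the tasks that are present at time zero or arrive later. It records their arrival and departure times and, for the later tasks, whether they filled a hole. In an ideal pool, filling a hole means entering by a renewal. Histories carry the product topology. The next lemma is proved in Appendix \ref{app}.

\begin{lemma}
\label{lem: mean field}
Every subsequence has a further subsequence along which the empirical distribution of the histories of the critical pools converges in distribution. The limit is the law of an ideal pool with a random initial law $\pi_0$ and a random rate $\nu \leq \lambda / [\alpha(i_r) - \eta]$.
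\end{lemma}

Since the original system is stationary and satisfies \eqref{eq: full}, any such limit has two properties.
\begin{enumerate}
\item[(i)] For each $t$, the random measures $\pi_t$ and $\pi_0$ have the same distribution.
\item[(ii)] Almost surely, $\pi_t(\text{full}) = \eta / \alpha(i_r)$ for all $t$.
\end{enumerate}

Fix $t > 0$ and a bounded continuous $\psi$. For $v \in [0, t]$, let $Y_v \defeq 0$ if the pool is not level at time $v$. Otherwise, let $Y_v$ be the sum of $\psi(\text{age at time } t)$ over the tasks present at both times $v$ and $t$. Let $Z_t$ be the sum of $\psi(\text{age at time } t)$ over the tasks that filled a hole in $(0, t]$ and are present at time $t$.

\begin{lemma}
\label{lem: reversibility}
Every limit in Lemma \ref{lem: mean field} satisfies $E[Y_t - Y_0 - Z_t \mid \pi_0, \nu] = 0$ almost surely.
\end{lemma}

\begin{proof}
First we show that $\pi_0$ is absolutely continuous. Given the initial ages and the number of jumps in $[0, v]$, the jump times have a joint density. If the initial tasks have left by time $v$, then the ages are $v$ minus distinct jump times. So the singular part of $\pi_v$ has mass at most $\pi_v(\text{some age is at least } v)$. By (i), the same inequality holds almost surely with $\pi_0$ in place of $\pi_v$, and we let $v \to \infty$. Thus we may write
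\[
\pi_v(dx) = f_v(x)\prod_j \bG(x_j)dx,
\]
where $f_v(x)$ is a fixed measurable function of $(\pi_v, x)$.

Condition on $(\pi_0, \nu)$, and let $\mathsf{P}$ be the law of the path on $[0, t]$. A path is specified by the initial ages, the jump times, and discrete data that give the kind of each jump and the task that leaves. With respect to Lebesgue and counting measure, $\mathsf{P}$ has density
\[
f_0(X_0)\,\Psi\prod_{\text{up jumps } v} \nu(v),
\]
where
\[
\Psi \defeq \exp\left(-\int_0^t \nu(v)\mathbf{1}_{\{\text{level at } v\}}dv\right)\prod_{\text{tasks that left}} g(\text{service time})\prod_{\text{tasks present at } t} \bG(\text{age}).
\]

Define a second law $\mathsf{Q}$ by drawing $X_t$ from $\pi_t$ and running an ideal pool backward in time, with the ages playing the role of residual service times. Explicitly, a task is removed when its arrival time is reached, and it is replaced if the pool was level. While the pool is level, a task is inserted at rate $\nu$, which is a down jump of the forward path. Each inserted task departs at its insertion time and has an independent service time with density $g$. The change of variables to the forward coordinates has unit Jacobian, so $\mathsf{Q}$ has density $f_t(X_t)\,\Psi\prod_{\text{down jumps } v} \nu(v)$. The ratio $\Lambda$ of the two densities satisfies $E_{\mathsf{P}}[\Lambda] \leq 1$ and
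\[
\log\Lambda = \left[\log f_t(X_t) - \log f_0(X_0)\right] + \Bigg[\sum_{\text{down jumps } v} \log\nu(v) - \sum_{\text{up jumps } v} \log\nu(v)\Bigg].
\]

Under $\mathsf{P}$, the up jumps have mean measure $[1 - \eta / \alpha(i_r)]\nu(v)dv$. By (ii), the down jumps have the same mean measure. Since $\nu\log\nu$ is uniformly bounded, the second bracket is integrable and has mean zero.

Now average over $(\pi_0, \nu)$ as well. Because $\log\Lambda \leq \Lambda$, the first bracket has an integrable positive part. By (i), it is the difference of two finite random variables with the same law. Such a difference has mean zero: if both variables are truncated to $[-M, M]$, then the difference has mean zero, and its positive and negative parts increase to the original ones as $M \to \infty$. Thus $E[\log\Lambda] = 0$ and $E[\Lambda] \leq 1$. This forces $\Lambda = 1$ almost surely, so $\mathsf{P} = \mathsf{Q}$ for almost every $(\pi_0, \nu)$.

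Finally, summing the jumps of $Y$ gives
\[
Y_t - Y_0 - Z_t = \sum_{\text{down jumps } v} Y_v - \sum_{\text{up jumps } v} Y_{v^-}.
\]
Under $\mathsf{P}$, the process $Y$ is adapted if service times are revealed on arrival, so the second sum has mean $\int_0^t \nu(v)E_{\mathsf{P}}[Y_v]dv$. Under $\mathsf{Q}$, it is adapted in reverse time, so the first sum has mean $\int_0^t \nu(v)E_{\mathsf{Q}}[Y_v]dv$. These are equal because $\mathsf{P} = \mathsf{Q}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: rates}]
Let $n\calM_i[\psi]$ be the sum of $\psi(\text{age})$ over the tasks in level pools of class $i$. We have $\int h\bG = 1$, and the sum of $|h - \psi|(\text{age})$ over all tasks has mean $n\lambda\int |h - \psi|\bG$. So we may replace $h$ by a bounded continuous $\psi$. The last claim then follows from $E[H] = O(1)$. For the first claim, it suffices to show that $\calM_i[\psi] \to \mu w_i\int \psi\bG$ in probability, because $N / n$ is uniformly integrable.

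For $i \neq i_r$, this follows from \eqref{eq: full} and Lemma \ref{lem: wiener}, applied to all the tasks sent to class $i$. For $i = i_r$ it is trivial if $\ell = 0$. Otherwise, let $\calB$ consist of the tasks that fill holes in critical pools. The functional $Y_t - Y_0 - Z_t$ is continuous at almost every ideal history, and it is bounded on the event in Lemma \ref{lem: typical}(a). By Lemmas \ref{lem: mean field} and \ref{lem: reversibility}, its sum over the critical pools is $o(n)$ in probability. This sum equals $n\calM_i[\psi] - n\calB[\psi]$ evaluated at time $t$, up to contributions of tasks older than $t$. The mean number of such tasks is $n\rho[1 - G_e(t)]$. Using stationarity and letting $t \to \infty$, we obtain $\calM_i[\psi] - \calB[\psi] \to 0$ in probability.

Since $\calM_i[1] \to w_i$ by \eqref{eq: full}, we get $\calB[1] \to w_i$. Lemma \ref{lem: wiener} completes the proof.
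\end{proof}

\subsection{Proof of Theorem \ref{the: constant}}
\label{sub: proof constant}

By \eqref{eq: regret} and \eqref{eq: tail sum}, $R_n = \sum_{k < r} \gamma_kE[H_k] + o(1)$. As $H_k \leq H$, part (a) follows from Proposition \ref{prop: moment}.

For (b), let $K_i$ be the number of pools of class $i$ with a hole. A pool can have two holes at time zero only if a task leaves a pool that already has a hole during $[-\tau, 0]$. By Proposition \ref{prop: rates}, the mean number of such departures in $[-M / n, 0]$ vanishes for each $M$. Since $n\tau$ is tight, with probability tending to one no pool has two holes. Then $H_k = \sum_{i \in \mathcal{C}_k} K_i$ for all $k < r$. For SLTA we also have $s = r$ with probability tending to one.

On these events, an arrival that finds $K \neq 0$ decreases $K_i$ by one with a probability $\varphi_i(K)$ that does not depend on $n$.
\begin{itemize}
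\item JLMU selects the class with $K_i > 0$ for which $(i, \ell_i)$ has the smallest rank.
\item SLTA selects a class $i \neq i_{r - 1}$ with probability proportional to $K_i$, and selects $i_{r - 1}$ if the other classes have no holes.
\end{itemize}
Set $\varphi_i(0) \defeq 0$. The coordinate $K_i$ increases with intensity $\Phi_i$. For bounded $f$, the mean drift of $f(K)$ is zero by stationarity. Dividing it by $n$ and using Proposition \ref{prop: rates}, we get
\[
\sum_{i = 1}^m E\Big[\mu w_i\left[f(K + e_i) - f(K)\right] + \lambda\varphi_i(K)\left[f(K - e_i) - f(K)\right]\Big] \to 0,
\]
where $e_i$ is the $i$th unit vector. Hence every weak limit of $K$ is stationary for a Markovian single-server queue with class arrival rates $\mu w_i$, service rate $\lambda$ and service shares $\varphi_i$. By Proposition \ref{prop: moment}, $K$ is tight and uniformly integrable, so it remains to compute means in this queue.

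For JLMU, the classes in $\mathcal{C}_k$ have priority over the others. Their total is an $M/M/1$ queue with load $W_k / \rho$, so $E[H_k] \to W_k / (\rho - W_k)$. For SLTA the same holds for $k = r - 1$. The classes in $\mathcal{C}_{r - 2}$ form a processor-sharing queue with total load $W_{r - 2} / \rho$, in which class $i$ has mean $w_i / (\rho - W_{r - 2})$; see \cite[Section 3.3]{Kelly}. Thus $E[H_k] \to W_k / (\rho - W_{r - 2})$ for $k \leq r - 2$. \qed

\section{Comparison with the best policy}
\label{sec: optimal}

In this section we prove Theorem \ref{the: optimal}. Section \ref{sub: value} shows that the decisions of JLMU are almost optimal near $q_n^*$, and Section \ref{sub: drift} deduces part (a). Part (b) and two counterexamples are given in Section \ref{sub: suboptimality}.

\subsection{Value of an additional task}
\label{sub: value}

Assume the hypotheses of part (a). By \eqref{eq: tail sum} we may suppose that $r \geq 2$. We use the state $x = nq_n$ and define
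\[
L \defeq \sum_{k < r} \gamma_kH_k + \gamma_rF_r, \quad D \defeq H_{r - 1} + F_r \quad \text{and} \quad \gamma \defeq \min_{k \leq r} \gamma_k > 0.
\]
Note that $L \geq \gamma D$. Let $J = O(1)$ be the stationary mean of $L$ under JLMU. By \eqref{eq: regret} and \eqref{eq: tail sum}, for large $n$ every policy has $R_n \geq E[L]$, while $R_n^{\mathrm{JLMU}} = J + O(\e^{-an})$. It therefore suffices to prove that, uniformly over admissible policies,
\begin{equation}
\label{eq: goal}
E[L] \geq J - O(\e^{-an}).
\end{equation}
Here and below, $a > 0$ may change from line to line.

Let $x^\sigma$ be the state obtained from $x$ by adding a task to a pool whose first empty slot has coordinates $\sigma$. If $\sigma$ has rank $k$, then
\[
L(x) - L(x^\sigma) = \bar{\delta}(\sigma) \defeq \delta_{\min\{k, r + 1\}} - \delta_r.
\]
Run JLMU from $x$ and from $x^\sigma$, with common arrivals and matched departures. Call the first process $X_t$. The second equals $X_t^{\sigma_t}$ until an independent exponential time of rate $\mu$, when the additional task leaves, and equals $X_t$ afterwards. The coordinates $\sigma_t = (i, j)$, which we define for all $t$, evolve as follows.
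\begin{itemize}
\item If an arrival fills the last empty slot of $X_t$ with coordinates $\sigma_t$, then $\sigma_t$ moves to the smallest rank that still has an empty slot.
\item At rate $\mu(j - 1)$, a common task leaves the pool in which the systems differ, and $\sigma_t$ moves to $(i, j - 1)$.
\end{itemize}
A move of the second kind is a \emph{drop} if it ends at a rank of at most $r$. Drops occur at rate at most $\mu r$.

Any two states $x$ and $y$ are joined by $\norm{x - y}_1$ additions and removals of tasks. Compare with a stationary copy of JLMU, and use Theorem \ref{the: general}(a) and $\norm{x - nq_n^*}_1 \leq 2D(x) + |N(x) - n\rho|$. We obtain a constant $C_1$ such that
\begin{equation}
\label{eq: mixing}
\left|E_x[L(X_t)] - J\right| \leq C_1\mu\e^{-\mu t}\left[D(x) + |N(x) - n\rho| + \sqrt{n}\right].
\end{equation}
So $V(x) \defeq \int_0^\infty (E_x[L(X_t)] - J)dt$ is finite, and its drift under JLMU is $J - L$. Moreover,
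\begin{equation}
\label{eq: marginal}
v(x, \sigma) \defeq V(x) - V(x^\sigma) = E\int_0^\infty \e^{-\mu t}\bar{\delta}(\sigma_t)dt
\end{equation}
is bounded uniformly in $x$, $\sigma$ and $n$. Let
\[
\calN(\varepsilon) \defeq \left\{x : D(x) \leq \varepsilon n \text{ and } |N(x) - n\rho| \leq \varepsilon n\right\}.
\]

\begin{lemma}
\label{lem: greedy}
There exists $\varepsilon > 0$ such that $v(x, \sigma) \geq v(x, \sigma') - O(\e^{-an})$ uniformly over $x \in \calN(\varepsilon)$, where $\sigma$ is the choice of JLMU and $\sigma'$ is any other choice.
\end{lemma}

\begin{proof}
Take $4\varepsilon < \theta_r - \rho$ and $n$ large. Under JLMU, $H_{r - 1}$ is dominated by an $M/M/1$ queue with arrival rate $\mu c_{r - 1}$ and service rate $n\lambda$, whose load is bounded away from one. The process $F_r$ does not increase while $N < c_r$. When $|N - n\rho| \geq \varepsilon n$, the ratio of the outward and inward jump rates of $N$ is at most a constant smaller than one. Thus, by the gambler's ruin estimate and a union bound, a path that starts in $\calN(j\varepsilon)$ stays in $\calN((j + 1)\varepsilon)$ until time $n$ w.o.p., uniformly in the initial state, for $j = 1, 2$.

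We first show that there is a constant $C_2$, independent of $\varepsilon$, such that for large $n$
\begin{equation}
\label{eq: oscillation}
v(y, \varsigma') - v(y, \varsigma) \leq C_2\sqrt{\varepsilon} \quad \text{if } y \in \calN(2\varepsilon) \text{ and } \varsigma \text{ has rank at most } r.
\end{equation}
Started from $\varsigma$, the rank of $\sigma_t$ stays at most $r$ while $N < c_r$, so $v(y, \varsigma) \geq -O(\e^{-an})$. Started from $\varsigma'$, the rank of $\sigma_t$ is at least $r$ whenever $H_{r - 1} = 0$. So it is smaller than $r$ at a time $t \geq \sqrt{\varepsilon}$ only if the interval $[t - \sqrt{\varepsilon}, t]$ contains a drop or contains no zero of $H_{r - 1}$. The first event has probability at most $\mu r\sqrt{\varepsilon}$. By the $M/M/1$ bound, $H_{r - 1}$ always has mean at most $2\varepsilon n + O(1)$, and the mean time until its next zero is at most this quantity divided by $n\lambda - \mu c_{r - 1}$. So the second event has probability $O(\sqrt{\varepsilon})$ by Markov's inequality. Now \eqref{eq: marginal} bounds $v(y, \varsigma')$ from above by a multiple of $\sqrt{\varepsilon}$, which proves \eqref{eq: oscillation}.

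Next let $x \in \calN(\varepsilon)$, and construct $\sigma_t$ and $\sigma_t'$ from $\sigma$ and $\sigma'$ over the same path $X_t$, conditionally independently. Stop at the first time $\tau$ at which they meet, one of them drops, $X_t$ leaves $\calN(2\varepsilon)$, or $t = n$. An arrival replaces each of the two ranks by its maximum with the smallest rank that has an empty slot. Hence, before $\tau$, the rank of $\sigma_t$ is at most $r$ and smaller than that of $\sigma_t'$. In particular, $\bar{\delta}(\sigma_t) - \bar{\delta}(\sigma_t') \geq \gamma$. Drops occur at total rate at most $2\mu r$, so the strong Markov property, \eqref{eq: marginal} and \eqref{eq: oscillation} give
\[
v(x, \sigma) - v(x, \sigma') \geq \left(\gamma - 2\mu rC_2\sqrt{\varepsilon}\right)E\int_0^\tau \e^{-\mu t}dt - O(\e^{-an}).
\]
The first term is non-negative if $\varepsilon$ is small.
\end{proof}

\subsection{Drift analysis}
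\label{sub: drift}

An arbitrary policy need not stay in $\calN(\varepsilon)$. We deal with this by flattening $V$ where it is large.

\begin{proof}[Proof of Theorem \ref{the: optimal}(a)]
Let $\calA^\sigma$ be the generator when the next arrival is sent to $\sigma$, and let $\varepsilon$ be as in Lemma \ref{lem: greedy}. That lemma shows that, for every choice $\sigma$,
\begin{equation}
\label{eq: local}
L - J + \calA^\sigma V \geq -O(\e^{-an}) \quad \text{on} \quad \calN(\varepsilon).
\end{equation}

Suppose that $|N(x) - n\rho| \leq \varepsilon n$ and $D(x) > \varepsilon n$. Since $D$ has unit jumps that occur at mean rate $O(n)$, we have $E_x[L(X_t)] \geq \gamma n(\varepsilon - C_3t)^+$ for some constant $C_3$. Using this up to time $(\log n) / \mu$ and \eqref{eq: mixing} afterwards, we find $\zeta > 0$ such that $V(x) \geq 3\zeta n$ for large $n$.

Choose $\varepsilon' \in (0, \varepsilon]$ with $3C_1\varepsilon' \leq \zeta$, and consider states with $|N - n\rho| \leq \varepsilon'n$. For large $n$, the previous paragraph and \eqref{eq: mixing} give
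\begin{equation}
\label{eq: implications}
V(x) < 3\zeta n \implies x \in \calN(\varepsilon) \qquad \text{and} \qquad V(x) \geq \zeta n \implies L(x) \geq \gamma\varepsilon'n.
\end{equation}

For $\vartheta \in (0, 1]$, define $\phi$ by $\phi(0) = 0$ and $\phi'(y) = 1 / [1 + \e^{\vartheta(y - 2\zeta n)}]$. Then
\[
|\phi''(y + z)| \leq \vartheta\e^{|z|}\left[1 - \phi'(y)\right] \quad \text{for all} \quad y, z \in \mathbb{R}.
\]
The jumps of $V$ are bounded and occur at rate $O(n)$. So Taylor's theorem gives a constant $C_4$, independent of $\vartheta$, such that
\[
L - J + \calA^\sigma\phi(V) \geq \phi'(V)\left[L - J + \calA^\sigma V\right] + \left(1 - \phi'(V)\right)\left[L - J - C_4\vartheta n\right].
\]
Fix $\vartheta$ with $C_4\vartheta < \gamma\varepsilon'$. Both brackets are at least $-O(n)$. By \eqref{eq: implications}, either the first bracket satisfies \eqref{eq: local}, or $\phi'(V) \leq \e^{-\vartheta\zeta n}$. Likewise, either the second bracket is non-negative, or $1 - \phi'(V) \leq \e^{-\vartheta\zeta n}$. Therefore
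\[
L - J + \calA^\sigma\phi(V) \geq -O(\e^{-an}) \quad \text{whenever} \quad |N - n\rho| \leq \varepsilon'n.
\]

In all other states the left-hand side is at least $-O(n + N)$. Their contribution to its mean is exponentially small, since $N$ is Poisson under every policy. Finally, $\phi(V)$ and $\calA^\sigma\phi(V)$ are $O(n + N)$, so the drift of $\phi(V)$ has mean zero under every admissible policy. Taking expectations gives \eqref{eq: goal}.
\end{proof}

\subsection{Suboptimality results}
\label{sub: suboptimality}

\begin{proof}[Proof of Theorem \ref{the: optimal}(b)]
Under JLMU, $Y \defeq c_k - H_k$ increases at rate $n\lambda$ when $Y < c_k$, and it decreases at rate at most $\mu Y$. Balancing the crossings of each level gives
\[
n\rho P(Y = y) \leq (y + 1)P(Y = y + 1) \quad \text{for all} \quad y < c_k.
\]
Thus $Y$ dominates, in likelihood ratio, the law of $N$ conditioned on $N \leq c_k$. Hence
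\[
\Gamma_k \leq E[H_k] \leq E[c_k - N \mid N \leq c_k].
\]
The right-hand side is $O(1)$ for $k < r - 1$, and it is asymptotic to $\sqrt{2n\rho / \pi}$ for $k = r - 1$. By \eqref{eq: tail sum}, $R_n^{\mathrm{JLMU}} \leq (\gamma_{r - 1} + o(1))\sqrt{2n\rho / \pi}$. This is twice the lower bound in Theorem \ref{the: general}(c).

To see that the constant is sharp, fix an integer $l \geq 1$ and take $n$ even, two classes of equal size and $\rho = l / 2$. Let $u_2 = 0$, and let $u_1$ have marginal utility $1$ for the first $l$ tasks and $-1 / l$ afterwards. Then $r = l + 1$, $c_l = n\rho$ and $\gamma_l = 1$. Under JLMU, class $1$ is an Erlang loss system with $n\rho$ servers, so $R_n^{\mathrm{JLMU}} = E[H_l] \sim \sqrt{2n\rho / \pi}$.

Now send every task to a least occupied pool of class $1$. Since $E[H_l] = E[F_l]$, the regret is $(1 + 1 / l)E[F_l]$. We repeat the proof of Lemma \ref{lem: overflow} with $k = l$, $d = 0$ and $p_l = 0$. A task sent to slot $(1, l + 1)$ has $Z$ exponential with rate $\mu l$. A task is sent higher only if $N \geq n(l + 1) / 2$, which is exponentially unlikely. By \eqref{eq: campbell}, the factor $G_e(T)$ may thus be replaced by $1 - \e^{-\mu(l + 1)T}$, up to a vanishing additive error. Taking $\mu T = l^{-1/2}$ gives
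\[
\limsup_{n \to \infty} \frac{R_n^{\mathrm{opt}}}{\sqrt{n\rho}} \leq \left(1 + \frac{1}{l}\right)\frac{(2\pi)^{-1/2} + 4l^{-1/4}}{1 - \e^{-\sqrt{l}}}.
\]
The right-hand side tends to $(2\pi)^{-1/2}$ as $l \to \infty$, which is half of $\sqrt{2 / \pi}$.
\end{proof}

We finish by showing that Theorem \ref{the: optimal}(a) can fail when its hypotheses are dropped. For ties, take $\rho = 3 / 4$ and two classes of equal size with marginal utilities $(0, -1, -1, \dots)$ and $(1, 0, -1, \dots)$. Theorem \ref{the: constant} gives $R_n^{\mathrm{JLMU}} \to 2$. Swapping the labels of the classes changes how the tie is broken, and the limit becomes $1 / 2$.

For the service times, take $m = 1$, a strictly concave utility satisfying \eqref{eq: growth}, $1 < \rho < 2$ and deterministic service times. The tasks present are the last $N$ arrivals, so round robin achieves $F_k = (N - c_k)^+$ and has exponentially small regret. Under JLMU, a given non-empty pool receives an arrival with probability at most $1 / (2n - N)$ while $N < 2n$. Hence, with probability bounded away from zero, no other task joins the pool of a given task during its service, and its departure creates a hole. Holes are thus created at a rate of order $n$, and they are filled at rate $n\lambda P(H_1 > 0)$. So $R_n^{\mathrm{JLMU}} \geq \gamma_1P(H_1 > 0)$ is bounded away from zero.

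\appendix

\section{Auxiliary results}
\label{app}

\begin{proof}[Proof of Lemma \ref{lem: stationarity}]
The busy cycles of the $M/G/\infty$ queue are independent and identically distributed, and their lengths and numbers of arrivals $B_j$ have finite means. This settles JLMU.

For SLTA, take $n$ so large that $2 \leq n\beta_n \leq \min_i n\alpha_n(i)$. Every rank $k \geq s$ always has an empty slot. Indeed, filling the last slot of rank $s$ increments the index. At a decrement, the priority rule and $n\beta_n \geq 2$ leave a green pool of class $i_{s - 1}$ untouched. So the dispatching rule always finds a pool.

Let $s_j$ be the index just before the $j$th busy period; these values form a Markov chain. If $s_j > 1$, then the first arrival decrements the index. An increment to $k + 1$ requires $N \geq c_k \geq k + 1$. Hence $s_{j + 1} \leq \max\{s_j - 1, B_j\}$, and the drift at state $k$ is at most $-1 + E(B_1 - k + 1)^+$, which tends to $-1$. State $1$ can be reached from every state through busy periods with a single task. It is therefore positive-recurrent by Foster's criterion, and Wald's identity completes the proof.
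\end{proof}

\begin{proof}[Proof of Lemma \ref{lem: wiener}]
For a bounded $f \in L^1(\mathbb{R})$, let $nS(f)$ be the sum of $f(-t)$ over the arrival times $t$ of the tasks in $\calB$. These times belong to a Poisson process of rate $n\lambda$, so a Chernoff bound gives
\begin{equation}
\label{eq: domination}
S(|f|) \leq \lambda\norm{f}_{L^1} + \varepsilon \quad \text{w.o.p.\ for each} \quad \varepsilon > 0.
\end{equation}

Next we note that $\calB[\psi] - S(\psi\bG) \fast 0$. If each service time is revealed right after the task is dispatched, then the tasks that arrive in $[-T, 0]$ contribute martingale differences of size $O(1 / n)$. There are at most $2n\lambda T$ of them w.o.p., so Azuma's inequality applies. For large $T$, the earlier tasks contribute arbitrarily little w.o.p., by \eqref{eq: domination} and because the number of them still present is Poisson with mean $n\rho[1 - G_e(T)]$.

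Taking $\psi = 1$ and using stationarity, we get $S(f) \to \mu w\int f$, in the assumed sense, for every translate $f$ of $\bG$. The same then holds for finite linear combinations of translates. Wiener's theorem \cite[Chapter 9]{Rudin} states that the translates of an integrable function span a dense subspace of $L^1(\mathbb{R})$ if its Fourier transform has no zeros. The transform of $\bG$ equals $1 / \mu$ at zero and $[1 - \int \e^{-\mathrm{i}\xi x}G(dx)] / (\mathrm{i}\xi)$ at $\xi \neq 0$. It has no zeros, since $G$ is not carried by a lattice. By \eqref{eq: domination}, the convergence extends to $f = \psi\bG$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem: mean field}]
Attach the following data to each critical pool: the ages and residual service times of its tasks at time zero, a sequence of service times for the tasks that it will receive, and a unit-rate Poisson clock. Given the ages, the data of different pools are independent.

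The clocks run on a common internal time $\Theta_n(t)$, which moves only when the policy selects rank $r$. It then advances until the clock of a level critical pool rings, and that pool receives the task. This pool is uniformly distributed, so the system has the correct law. The increments of $\Theta_n$ are independent standard exponentials divided by the number of level critical pools. By \eqref{eq: full}, this number is $[\alpha(i_r) - \eta + o(1)]n$ on bounded intervals. So $\Theta_n$ is tight, and its limits have the form $\Theta(t) = \int_0^t \nu(v)dv$ with $0 \leq \nu \leq \lambda / [\alpha(i_r) - \eta]$.

The empirical distribution of the initial ages is tight on the space of ordered vectors with entries in $\{\bG > 0\}$. Indeed, the mean number of tasks older than $x$ is $n\rho[1 - G_e(x)]$, and the mean number of critical pools that are neither level nor full is $O(1)$. Pass to a subsequence along which it converges jointly with $\Theta_n$ to some $(\pi_0, \Theta)$. Since $G$ is continuous, the conditional law of the data depends continuously on the ages. By Chebyshev's inequality, the empirical distribution of the data then converges to the law of data whose ages are drawn from $\pi_0$.

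By Skorokhod's representation theorem, we may assume that these limits hold almost surely. We may also assume that, on each bounded interval, $F_r = 0$ for all large $n$ and the average time that a critical pool spends with a hole tends to zero. Fix such an outcome and select a critical pool uniformly at random. By a second application of the representation theorem, we may assume that its data converge and that the time it spends with a hole vanishes on bounded intervals.

Build an ideal pool from the limiting data, offering it a task at time $\inf\{t : \Theta(t) \geq y\}$ for each ring $y$ of its clock. These offers form a Poisson process with rate $\nu$. Almost surely, no ring occurs at the height of a flat piece of $\Theta$ or at $\sup\Theta$, so the offer times of the selected pool converge to those of the ideal pool. Since $G$ is continuous, the offer and departure times of the ideal pool are almost surely distinct. They do not accumulate, because the pool provides at most $(\ell + 1)t$ units of service by time $t$.

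We conclude by induction over these times. Suppose that the histories converge up to the previous such time. If the next one is an offer, then for large $n$ the two pools have the same occupancy, so both accept it or both ignore it. If it is a departure from a full pool, then both become level. If it is a departure from a level pool, then the hole in the selected pool is filled after a vanishing delay, and so before any other offer or departure. Each new task takes the next service time in the data of the pool, so its departure time converges too. Thus the history of the selected pool converges to that of the ideal pool.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKKR} R. Atar, W. Kang, H. Kaspi and K. Ramanan, ``Long-time limit of nonlinearly coupled measure-valued equations that model many-server queues with reneging,'' \emph{SIAM Journal on Mathematical Analysis}, vol. 55, 2023.

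\bibitem{BB} F. Baccelli and P. Br\'emaud, \emph{Elements of Queueing Theory}, 2nd ed. Springer, 2003.

\bibitem{FS} S. Foss and A. L. Stolyar, ``Large-scale join-idle-queue system with general service times,'' \emph{Journal of Applied Probability}, vol. 54, 2017.

\bibitem{GGY} N. Gast, B. Gaujal and C. Yan, ``Exponential convergence rate for the asymptotic optimality of Whittle index policy,'' arXiv:2012.09064.

\bibitem{GBL} D. Goldsztajn, S. C. Borst and J. S. H. van Leeuwaarden, ``Utility maximizing load balancing policies,'' \emph{Stochastic Systems}, vol. 13, no. 2, pp. 211--246, 2023. Theorem numbers refer to arXiv:2112.08958.

\bibitem{GBL2} D. Goldsztajn, S. C. Borst and J. S. H. van Leeuwaarden, ``Learning and balancing unknown loads in large-scale systems,'' arXiv:2012.10142.

\bibitem{GBLMW} D. Goldsztajn, S. C. Borst, J. S. H. van Leeuwaarden, D. Mukherjee and P. A. Whiting, ``Self-learning threshold-based load balancing,'' \emph{INFORMS Journal on Computing}, vol. 34, 2022.

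\bibitem{Holley} R. Holley, ``Free energy in a Markovian model of a lattice spin system,'' \emph{Communications in Mathematical Physics}, vol. 23, 1971.

\bibitem{Kelly} F. P. Kelly, \emph{Reversibility and Stochastic Networks}. Wiley, 1979.

\bibitem{Liggett} T. M. Liggett, \emph{Stochastic Interacting Systems: Contact, Voter and Exclusion Processes}. Springer, 1999.

\bibitem{MS} R. Menich and R. F. Serfozo, ``Optimality of routing and servicing in dependent parallel processing systems,'' \emph{Queueing Systems}, vol. 9, 1991.

\bibitem{MBLW} D. Mukherjee, S. C. Borst, J. S. H. van Leeuwaarden and P. A. Whiting, ``Asymptotic optimality of power-of-$d$ load balancing in large-scale systems,'' \emph{Mathematics of Operations Research}, vol. 45, 2020.

\bibitem{Rudin} W. Rudin, \emph{Functional Analysis}, 2nd ed. McGraw-Hill, 1991.

\bibitem{STC} P. D. Sparaggis, D. Towsley and C. G. Cassandras, ``Extremal properties of the shortest/longest non-full queue policies in finite-capacity systems with state-dependent service rates,'' \emph{Journal of Applied Probability}, vol. 30, 1993.

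\bibitem{VMM} T. Vasantam, A. Mukhopadhyay and R. R. Mazumdar, ``Insensitivity of the mean-field limit of loss systems under power-of-$d$ routing,'' arXiv:1708.09328.

\bibitem{Zachary} S. Zachary, ``A note on insensitivity in stochastic networks,'' \emph{Journal of Applied Probability}, vol. 44, 2007.

\end{thebibliography}

\end{document}
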